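# A short proof of the Pearcey-to-Airy limit, with its sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler, Cafasso and van Moerbeke proved that, far from the cusp, the two-time gap probabilities of the Pearcey process equal those of the Airy process up to a factor $1+O(\tau^{-4/3})$. Their proof uses a nonlinear PDE for the gap probabilities. We replace the PDE and their auxiliary Airy kernel identities by one integration by parts. The proof works for any number of times and shows that the exponent $4/3$ is optimal.

## 1. The result

### Definitions

Let $W(c,\theta)$ be the contour made of two rays, running from $c+\infty e^{-i\theta}$ to $c$ and then to $c+\infty e^{i\theta}$. Put $F_{\tau,\xi}(U)=U^4/4-\tau U^2/2+\xi U$. The extended Pearcey kernel [9] is

$$
K^{\mathcal P}(\tau,\xi;\tau',\xi')=\frac1{(2\pi i)^2}\int_X dU\int_Y dV\,\frac{e^{F_{\tau,\xi}(U)-F_{\tau',\xi'}(V)}}{U-V}
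-\mathbf 1_{\tau<\tau'}\frac{e^{-(\xi-\xi')^2/(2(\tau'-\tau))}}{\sqrt{2\pi(\tau'-\tau)}},
$$

where $X=W(1,\pi/4)-W(-1,3\pi/4)$ and $Y=W(0,\pi/2)$. (In [1] all vertices are at $0$, and both the orientation of $X$ and the sign of $U-V$ are reversed. The integral is the same.)

The extended Airy kernel [6, 8] is

$$
K^{\mathcal A}(t,x;t',x')=\int_0^\infty e^{-\lambda(t-t')}\operatorname{Ai}(x+\lambda)\operatorname{Ai}(x'+\lambda)\,d\lambda-\mathbf 1_{t<t'}\,p_{t'-t}(x,x'),
$$

where, for $d>0$, the function $p_d$ has the two standard expressions (see [6])

$$
p_d(x,x')=\frac{1}{\sqrt{4\pi d}}\,e^{\frac{d^3}{12}-\frac{(x-x')^2}{4d}-\frac d2(x+x')}
=\int_{\mathbb R}e^{\lambda d}\operatorname{Ai}(x+\lambda)\operatorname{Ai}(x'+\lambda)\,d\lambda. \tag{1}
$$

The Pearcey process $\mathcal P$ and the Airy process $\mathcal A$ are the time-dependent determinantal point processes with these kernels. For either one, the probability of having no point in $E_j$ at the $j$-th time, for all $j=1,\dots,m$, is

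$$
\det(I-K)_\Omega=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\Omega^n}\det\big[K(\omega_p,\omega_q)\big]_{p,q=1}^n\,d\omega,
\qquad \Omega=\{(j,x):x\in E_j\}. \tag{2}
$$

This series is unchanged by *conjugation*, that is, by multiplying $K(\omega,\omega')$ by $e^{g(\omega)-g(\omega')}$.

**Theorem.** *Fix $m\ge1$, real numbers $t_1<\dots<t_m$ and bounded Borel sets $E_1,\dots,E_m\subset\mathbb R$. Let $\tau_1\to\infty$, and suppose that for $2\le j\le m$*

$$
\frac{\tau_j-\tau_1}{2(t_j-t_1)}=(3\tau_1)^{1/3}+\frac{t_j-t_1}{(3\tau_1)^{1/3}}+O(\tau_1^{-1}). \tag{3}
$$

*Then*

$$
\mathbb P\Bigg(\bigcap_{j=1}^m\bigg\{\frac{\mathcal P(\tau_j)-\frac2{27}(3\tau_j)^{3/2}}{(3\tau_j)^{1/6}}\cap(-E_j)=\emptyset\bigg\}\Bigg)
=\mathbb P\Bigg(\bigcap_{j=1}^m\{\mathcal A(t_j)\cap E_j=\emptyset\}\Bigg)\Big(1+O(\tau_1^{-4/3})\Big). \tag{4}
$$

*The exponent $4/3$ cannot be increased, even for $m=1$.*

### Previous results

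Adler, Cafasso and van Moerbeke [1, Theorem 1.1] proved (4) for $m\le2$ and finite intervals $E_j$. Their hypothesis is the special case of (3) in which the remainder is $2t_1t_2/(3\tau_1)+O(\tau_1^{-5/3})$.

Their statement has $-E_j$ on the Airy side as well. This is a sign misprint. Their substitution $\xi=\frac2{27}(3\tau)^{3/2}-(3\tau)^{1/6}x$ turns the sets on the left into $x\in E_j$, and the Airy determinant in their proof is taken over these sets.

The difficulty is the rate. The natural expansion parameter is $\tau_1^{-2/3}$, so the whole first-order term has to vanish. The proof in [1] has three stages:

1. It derives two fourth-order differential identities for Airy kernels.
2. It uses them to remove the first-order term of the kernel when $t_1+t_2=0$.
3. It determines the first-order term of the gap probability in general from the nonlinear PDE of Adler, Orantin and van Moerbeke [2], together with a decay argument at infinity.

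I know of no other proof of this rate. Bertola and Cafasso [5] proved by Riemann–Hilbert analysis that a one-time gap probability reaching both branches of the cusp factorizes asymptotically into two Airy gap probabilities. Neuschel and Venker [7] rewrote the Pearcey kernel as a "transition kernel" with a quartic-plus-cubic phase. Their Proposition 1.1 gives its convergence to the extended Airy kernel, without a rate.

### What is new

The new ingredient is Lemma 2. In the coordinates of [7], the first-order term of the kernel is an infinitesimal Appell transformation, the classical projective symmetry of the heat equation [4]. One integration by parts proves this for all pairs of times at once. The scaling in (3) and (4) undoes exactly this transformation, so Taylor's theorem gives the rate. The Gaussian conjugating factor in Lemma 2 has a counterpart in [1], but we use no result of [1], [2], [5] or [7].

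The extension to $m>2$, the weaker hypothesis (3) and the optimality also go beyond [1].

Sections 2–4 prove (4) with an additive error. Section 5 checks that the Airy gap probability is nonzero, which any relative error bound needs and which [1] uses without comment. Section 6 proves optimality.

## 2. An exact rescaling

For $b\ge1$ put $\varepsilon=b^{-4}$ and $a=b^3/3$. Define coordinates $(s,y)$ by

$$
\tau=3a^2+2b^2s,\qquad \xi=2a^3+2ab^2s-by, \tag{5}
$$

and define $(s',y')$ from $(\tau',\xi')$ in the same way. Expanding the quartic $F_{\tau,\xi}$ about $a$ gives

$$
F_{\tau,\xi}(a+u/b)=\tfrac34a^4+a^2b^2s-aby+f_{s,y}(u),\qquad
f_{s,y}(u)=\frac{\varepsilon u^4}4+\frac{u^3}3-su^2-yu .
$$

Substitute $U=a+u/b$ and $V=a+v/b$ in $K^{\mathcal P}$. By Cauchy's theorem we may move the three vertices along the real axis, keeping their order, and tilt the rays of $Y$ by less than $\pi/8$. So we may integrate $u$ over $\Gamma-\Gamma_\varepsilon$ and $v$ over $\Sigma$, where

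$$
\Gamma=W(1,\pi/4),\qquad \Gamma_\varepsilon=W(-1/\varepsilon,3\pi/4),\qquad \Sigma=W(0,7\pi/12).
$$

Put

$$
H=\frac{e^{f_{s,y}(u)-f_{s',y'}(v)}}{u-v},\qquad
G=\frac{e^{-(y-y')^2/(4(s'-s))}}{\sqrt{4\pi(s'-s)}},
$$

$$
M_\varepsilon(s,y;s',y')=\frac1{(2\pi i)^2}\int_\Gamma du\int_\Sigma dv\,H-\mathbf 1_{s<s'}G,\qquad
R_\varepsilon=-\frac1{(2\pi i)^2}\int_{\Gamma_\varepsilon}du\int_\Sigma dv\,H .
$$

In the Gaussian term of $K^{\mathcal P}$ we have $\tau'-\tau=2b^2(s'-s)$ and $\xi'-\xi=b\,[2ab(s'-s)+y-y']$. Expanding the square, we obtain the exact identity

$$
b\,K^{\mathcal P}(\tau,\xi;\tau',\xi')=e^{a^2b^2(s-s')-ab(y-y')}\,(M_\varepsilon+R_\varepsilon)(s,y;s',y'). \tag{6}
$$

The prefactor is a conjugation.

At $\varepsilon=0$ we recover the Airy kernel. With $g(t,x)=t^3/3-tx$,

$$
M_0(t,x-t^2;t',x'-t'^2)=e^{g(t,x)-g(t',x')}K^{\mathcal A}(t,x;t',x'). \tag{7}
$$

Indeed, in this case $f_{t,x-t^2}(u)=(u-t)^3/3-x(u-t)+g(t,x)$. Since $\operatorname{Re}(u-v)\ge1$ on $\Gamma\times\Sigma$, we may write $(u-v)^{-1}=\int_0^\infty e^{-\lambda(u-v)}d\lambda$. The $u$ and $v$ integrals are then Airy's contour integrals. The Gaussian terms agree by the first formula in (1).

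**Lemma 1.** *The double integral in $M_\varepsilon$ is a $C^\infty$ function of $(\varepsilon,s,y,s',y')\in[0,1]\times\mathbb R^4$. Moreover, $R_\varepsilon=O(e^{-c/\varepsilon^3})$ for some $c>0$, uniformly for bounded $s,y,s',y'$.*

*Proof.* Let $h(u)=\varepsilon u^4/4+u^3/3$. The constants $c,C>0$ below do not depend on $\varepsilon$.

- On $\Gamma$, $\operatorname{Re}u^4$ is bounded above and $\operatorname{Re}u^3\sim-|u|^3/\sqrt2$. Hence $\operatorname{Re}h(u)\le C-c|u|^3$.
- On $\Sigma$, $\operatorname{Re}v^4=|v|^4/2$ and $\operatorname{Re}v^3=|v|^3/\sqrt2$. Hence $\operatorname{Re}h(v)\ge c|v|^3$.
- On $\Gamma_\varepsilon$, write $u=-1/\varepsilon+z$ with $\arg z=\pm3\pi/4$. Then
$$
\operatorname{Re}h(u)=\operatorname{Re}\Big(-\frac1{12\varepsilon^3}+\frac{z^2}{2\varepsilon}-\frac{2z^3}3+\frac{\varepsilon z^4}4\Big)\le-\frac{\varepsilon^{-3}+|z|^3}{12}\le-\frac{|u|^3}{48}.
$$

The remaining terms of the exponent are at most quadratic, and $|u-v|\ge1/2$ throughout. So $|H|\le Ce^{-c(|u|^3+|v|^3)}$ on all the contours, for bounded $s,y,s',y'$.

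Derivatives in the parameters only multiply $H$ by polynomials in $u$ and $v$. We may therefore differentiate under the integral over $\Gamma\times\Sigma$ any number of times. The bound on $R_\varepsilon$ follows from $|u|\ge\max(1/\varepsilon,|z|)$ on $\Gamma_\varepsilon$. ∎

## 3. The cancellation

The map $(s,y)\mapsto(s+\varepsilon s^2,\,y+\varepsilon sy)$ is, to first order, the Appell transformation $(s,y)\mapsto(s,y)/(1-\varepsilon s)$. It cancels the quartic term of the phase.

**Lemma 2.** *Let $w=\exp\big(\varepsilon\big[\frac{s+s'}2-\frac{y^2-y'^2}4\big]\big)$. For fixed $s,s'$, and uniformly for bounded $y,y'$,*

$$
w\,M_\varepsilon\big(s+\varepsilon s^2,\;y+\varepsilon sy;\;s'+\varepsilon s'^2,\;y'+\varepsilon s'y'\big)=M_0(s,y;s',y')+O(\varepsilon^2).
$$

*Proof.* For small $\varepsilon$ the order of the two times does not change, so the left side is smooth by Lemma 1. By Taylor's theorem it suffices to show that its total $\varepsilon$-derivative at $0$ vanishes. We denote this derivative by $D$.

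*The double integral.* Put $A=2su+y$, $B=2s'v+y'$ and $k=1/(u-v)$. The phase $f_{s+\varepsilon s^2,\,y+\varepsilon sy}(u)$ has derivative $u^4/4-s^2u^2-syu$, and similarly for $v$. Hence

$$
4\,D(wH)=\big(u^4-v^4-A^2+B^2+2s+2s'\big)H. \tag{8}
$$

At $\varepsilon=0$ we have $\partial_uH=(u^2-k-A)H$ and $\partial_vH=-(v^2-k-B)H$. Therefore

$$
\begin{aligned}
\partial_u\big[(u^2-k+A)H\big]&=\big[(u^2-k)^2-A^2+2u+k^2+2s\big]H,\\
\partial_v\big[(v^2-k+B)H\big]&=\big[-(v^2-k)^2+B^2+2v-k^2+2s'\big]H.
\end{aligned}
$$

Since $(u^2-k)^2-(v^2-k)^2=u^4-v^4-2(u+v)$, these two lines add up to (8). So $D(wH)$ is a sum of exact derivatives of rapidly decaying functions, and its integral over $\Gamma\times\Sigma$ is zero.

*The Gaussian term.* Let $d=s'-s>0$ and $z=y-y'$. Then

$$
Dd=(s+s')d,\qquad Dz=sy-s'y'=\tfrac12(s+s')z-\tfrac12(y+y')d.
$$

It follows that

$$
D\log G=-\frac{Dd}{2d}-\frac{z\,Dz}{2d}+\frac{z^2\,Dd}{4d^2}=-\frac{s+s'}2+\frac{y^2-y'^2}4=-D\log w .
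$$

Thus $D(wG)=0$. ∎

## 4. Proof of the estimate

Both $K^{\mathcal A}$ and (3) involve only differences of the $t_j$, so assume $t_1=0$. Take $b=(3\tau_1)^{1/6}$. Then $\tau_1=3a^2$ and $\varepsilon^2=(3\tau_1)^{-4/3}$.

The event on the left of (4) says that $\mathcal P(\tau_j)$ avoids the points

$$
\xi_j(x)=\tfrac2{27}(3\tau_j)^{3/2}-(3\tau_j)^{1/6}x,\qquad x\in E_j.
$$

Write $(3\tau_j)^{1/6}=br_j$. Changing variables in (2), the probability of this event is the Fredholm determinant on $\Omega$ of the kernel

$$
b\sqrt{r_jr_l}\;K^{\mathcal P}\big(\tau_j,\xi_j(x);\tau_l,\xi_l(x')\big). \tag{9}
$$

Let $(s_j,y_j(x))$ be the coordinates (5) of $(\tau_j,\xi_j(x))$. Then $s_j=(\tau_j-\tau_1)/(2b^2)$, and hypothesis (3) says precisely that

$$
s_j=t_j+\varepsilon t_j^2+O(\varepsilon^2).
$$

By the binomial series, $r_j=(1+6\varepsilon s_j)^{1/6}=1+\varepsilon t_j+O(\varepsilon^2)$ and

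$$
\begin{aligned}
y_j(x)&=r_jx-\frac2{27\varepsilon^2}\Big[(1+6\varepsilon s_j)^{3/2}-1-9\varepsilon s_j\Big]\\
&=r_jx-s_j^2+\varepsilon s_j^3+O(\varepsilon^2)\\
&=(1+\varepsilon t_j)(x-t_j^2)+O(\varepsilon^2).
\end{aligned}
$$

Up to $O(\varepsilon^2)$, these are the arguments of $M_\varepsilon$ in Lemma 2, with $(s,y)=(t_j,x-t_j^2)$ and $(s',y')=(t_l,x'-t_l^2)$. By Lemma 1, the $O(\varepsilon^2)$ errors in the arguments change $M_\varepsilon$ by $O(\varepsilon^2)$. This includes the Gaussian term, which occurs only for $j<l$, where $s_l-s_j$ stays away from $0$.

By (6), the kernel (9) is conjugate to

$$
\sqrt{r_jr_l}\;e^{-\varepsilon(y^2-y'^2)/4}\,(M_\varepsilon+R_\varepsilon)\big(s_j,y_j(x);s_l,y_l(x')\big).
$$

The factor in front is $w+O(\varepsilon^2)$. By Lemmas 1 and 2, the whole expression equals $M_0(s,y;s',y')+O(\varepsilon^2)$. Removing the bounded conjugation in (7), we find that (9) is conjugate to a kernel $L_\varepsilon$ with

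$$
L_\varepsilon=K^{\mathcal A}+O(\varepsilon^2)\quad\text{uniformly on }\Omega\times\Omega. \tag{10}
$$

We finish with the usual Hadamard bound (cf. [3, §3.4]). Both kernels are uniformly bounded on $\Omega\times\Omega$. Replace the rows of an $n\times n$ determinant in (2) one at a time and apply Hadamard's inequality. This shows that the determinants for $L_\varepsilon$ and $K^{\mathcal A}$ differ by at most $n^{1+n/2}C^n\varepsilon^2$. Hence

$$
\big|\det(I-L_\varepsilon)_\Omega-\det(I-K^{\mathcal A})_\Omega\big|\le\varepsilon^2\sum_{n\ge1}\frac{n^{1+n/2}(C|\Omega|)^n}{n!}=O(\tau_1^{-4/3}). \tag{11}
$$

The Airy determinant does not depend on $\tau_1$, and it is nonzero by Lemma 3 below. Dividing by it gives (4). ∎

## 5. The Airy gap probability is positive

For completeness we prove this directly, by a reflection positivity argument.

**Lemma 3.** *For bounded Borel sets $E_j$, we have $\mathbb P\big(\bigcap_{j=1}^m\{\mathcal A(t_j)\cap E_j=\emptyset\}\big)>0$.*

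*Proof.* Enlarging the sets or adding times can only decrease the probability. So let all the $E_j$ equal one compact interval $E$. For a finite set $T$ of times, let $K_T$ be the operator with kernel $K^{\mathcal A}$ on the real space $L^2(T\times E)$. By Fredholm's theorem, the gap probability is positive if and only if $I-K_T$ is injective, and then $I-K_T^*$ is injective too. We use induction on $m$.

For $m=1$, recall that the Airy kernel defines an orthogonal projection $\Pi$ on $L^2(\mathbb R)$ [8]. If $\varphi=\mathbf 1_E\Pi\varphi$, then $\langle\varphi,\Pi\varphi\rangle=\|\varphi\|^2$, so $\varphi=\Pi\varphi$. Thus $\varphi$ is entire and vanishes off $E$, and so $\varphi=0$.

For $m\ge2$, shift time so that $t_1=-t_2$, and let $T=\{t_2,\dots,t_m\}\subset(0,\infty)$. It suffices to treat the larger set of times $T\cup(-T)$. Identifying $-T$ with $T$ and using the second formula in (1), we get

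$$
K_{T\cup(-T)}=\begin{pmatrix}K_T&Q_+\\-Q_-&K_T^*\end{pmatrix},\qquad
Q_\pm(t,x;t',x')=\int_0^\infty e^{-\lambda(t+t')}\operatorname{Ai}(x\pm\lambda)\operatorname{Ai}(x'\pm\lambda)\,d\lambda .
$$

Both $Q_+$ and $Q_-$ are positive semidefinite. A fixed vector $(\varphi,\psi)$ of this operator satisfies $(I-K_T)\varphi=Q_+\psi$ and $(I-K_T^*)\psi=-Q_-\varphi$. Therefore

$$
0\le\langle\psi,Q_+\psi\rangle=\langle\psi,(I-K_T)\varphi\rangle=-\langle Q_-\varphi,\varphi\rangle\le0 .
$$

So $Q_+\psi=Q_-\varphi=0$, and the induction hypothesis gives $\varphi=\psi=0$. ∎

## 6. The exponent is optimal

Take $m=1$ and $E_1=[0,\delta]$ with $\delta\le1$. Then $s_1=0$, $r_1=1$ and $y_1(x)=x$. Conjugation does not affect the diagonal, so Lemmas 1 and 2 give

$$
L_\varepsilon(x,x)-K^{\mathcal A}(0,x;0,x)=\varepsilon^2\kappa(x)+O(\varepsilon^3),\qquad
\kappa(x)=\tfrac12\,\partial_\varepsilon^2M_\varepsilon(0,x;0,x)\big|_{\varepsilon=0}.
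$$

The function $\kappa$ is continuous, and

$$
\kappa(0)=\frac1{32(2\pi i)^2}\int_\Gamma du\int_\Sigma dv\,(u^4-v^4)(u^3+u^2v+uv^2+v^3)\,e^{(u^3-v^3)/3}.
$$

A monomial $u^pv^q$ contributes $\frac1{32}(-1)^p\operatorname{Ai}^{(p)}(0)\operatorname{Ai}^{(q)}(0)$. Put $\alpha=\operatorname{Ai}(0)$ and $\beta=\operatorname{Ai}'(0)$. By Airy's equation, the derivatives of orders $0,\dots,7$ at $0$ are $\alpha,\beta,0,\alpha,2\beta,0,4\alpha,10\beta$. Hence

$$
\kappa(0)=\frac{\alpha\beta}{32}(-10+4+0+2+2+0+4-10)=-\frac{\alpha\beta}4>0 .
$$

The terms with $n\ge2$ in (11) are $O(\delta^2\varepsilon^2)$. So the Pearcey probability minus the Airy probability equals

$$
-\varepsilon^2\Big(\int_0^\delta\kappa(x)\,dx+O(\delta^2)+O(\varepsilon)\Big),
$$

with constants independent of $\delta$. For a small fixed $\delta$, this has exact order $\varepsilon^2=(3\tau_1)^{-4/3}$. This completes the proof of the theorem. ∎
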